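\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CO}{\mathcal O}
\newcommand{\C}{\mathcal C}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Nodal Curves on Abelian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every class and every genus $g\ge 3$, which components of the Severi varieties of a very general abelian surface have a nodal general member. The only ones that do not occur in genus three. They come from pencils of type $(1,2)$, and their members have a point of multiplicity at least four. For $g\ge 4$ we only need the surface to have Picard number one.
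\end{abstract}

\maketitle

\section{Introduction}

On a general polarized K3 surface, the rational curves in the primitive class are nodal \cite{C1}, and so are the general curves of every geometric genus in that class \cite{C2}. On an abelian surface the curves of lowest genus behave differently. Knutsen and Lelli-Chiesa showed that a general abelian surface of type $(d_1,d_2)$ has a non-nodal curve of genus two in its polarization if and only if $4\mid d_2$ \cite{K-L}. This note settles the corresponding question in all higher genera.

For an ample class $\xi$ on an abelian surface $A$, let $V_{\xi,g}$ be the Severi variety of integral curves of class $\xi$ and geometric genus $g$. It is stable under translations, so nothing below changes if one fixes a linear system. Dedieu and Sernesi proved that for $g\ge 3$ every component of $V_{\xi,g}$ has dimension $g$, and that the normalization of its general member is immersed in $A$. They also proved that this member is nodal if its normalization is not trigonal \cite[Theorem B and Sec.~4]{D-S}. They left open whether it is always nodal. Their criterion gives nothing for $g=3,4$, where every curve has a $g^1_3$. Our first theorem is

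\begin{thm}\label{THM4}
Let $A$ be an abelian surface of Picard number one. For every $\xi$ and every $g\ge 4$, the general member of every component of $V_{\xi,g}$ is nodal.
\end{thm}

This statement is false in genus three. Let $A'$ have Picard number one and a polarization $L$ of type $(1,2)$, and let $K(L)\cong(\BZ/2)^2$ be the group of translations preserving $L$. All members of the pencil $|L|$ are integral. Its base scheme has length $4$ and is stable under $K(L)$, so it is a single reduced orbit, and a general $C\in|L|$ is smooth of genus three (see \cite{B}). The group $K(L)$ acts faithfully on $|L|$, so no nonzero translation preserves a general $C$. Now let
\begin{equation}\label{EXC}
\nu:A'\longrightarrow A\quad\text{be an isogeny with}\quad K(L)\subset\ker\nu .
\end{equation}
Then $\nu$ is birational on $C$ and sends the four base points to one point. The curves $\nu(C)$ and their translates form a family of dimension three. It is therefore dense in a component of a Severi variety of $A$. We call such a component \emph{exceptional}.

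\begin{thm}\label{THM3}
Let $A$ be a very general polarized abelian surface. The general member of a component of $V_{\xi,3}$ is nodal if and only if the component is not exceptional.
\end{thm}

Together, the two theorems give the following.

\begin{cor}\label{COR}
Let $A$ be a very general polarized abelian surface, let $\xi$ be an ample class of type $(d_1,d_2)$ with $d_1\mid d_2$, and let $g\ge 3$. Then $V_{\xi,g}$ has a component whose general member is not nodal if and only if
\[
g=3,\qquad 2\mid d_1\qquad\text{and}\qquad 4\mid d_2 .
\]
\end{cor}

For a primitive class on a general abelian surface and $g\ge5$, nodality was proved by Knutsen, Lelli-Chiesa and Mongardi, who showed that the general member is not trigonal \cite{KLM}. The components in the primitive class were determined by Zahariuc \cite{Z}. Our proofs do not use the divisibility of $\xi$ or a description of the components. The main work is in genera three and four. In genus three we do need $A$ to be very general: we do not know whether Picard number one suffices there.

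The proof of Theorem \ref{THM4} starts from the pencil that a persistent non-nodal singularity cuts on the normalization. We apply Mumford's trace of the symplectic form \cite{Mu1} to this pencil, as is done for special pencils in \cite{FKP,KLM}. This leaves one case, in genus four, in which an abelian surface admits a map of degree three to a rational surface. We exclude it by computing the class of the associated correspondence, an idea used by Martin for the degree of irrationality \cite{Ma}. For Theorem \ref{THM3} we use the strategy of \cite{C2} and force the family to degenerate to a curve of lower genus. As in \cite{K-L}, the singularities of the limit are then governed by torsion points on the Jacobian of a curve of genus two.

\subsection*{Conventions}
We work over $\BC$. A curve is nodal if all its singularities are ordinary double points. A very general point of a moduli space is a point outside a countable union of proper closed analytic subsets. An abelian surface of Picard number one is simple, so it contains no curve of geometric genus at most one.

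\section{Proof of Theorem \ref{THM4}}

We begin with a setup that serves for both theorems. Let $\omega$ be a nonzero holomorphic $2$-form on $A$. Let $V$ be a component of $V_{\xi,g}$ with $g\ge3$, and suppose that its general member is not nodal.

By the results of \cite{D-S} recalled above, there are a smooth irreducible variety $B$ of dimension $g$, \'etale over the smooth locus of $V$, a smooth family of curves $\C\to B$ and a map $f:\C\to A$ with the following property. Each $f_b:C_b\to A$ is an immersion and is the normalization of the corresponding member of $V$. We shrink $B$ whenever convenient.

The form $\omega$ identifies the normal bundle of $f_b$ with $K_{C_b}$. A vector $v\in T_bB$ gives the $1$-form
\begin{equation}\label{ALPHA}
\alpha_v=\omega(\partial_vf,\,df_b),
\end{equation}
which does not depend on the lift of $v$ to $\C$. For general $b$ the map $v\mapsto\alpha_v$ is injective, since the image curves vary with $\dim B$ parameters. Hence it is an isomorphism $T_bB\cong H^0(K_{C_b})$.

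After a further base change, there are disjoint sections $\sigma_1,\dots,\sigma_k$ of $\C/B$ with a common image $x=f\circ\sigma_i:B\to A$, such that one of the following holds for all $b$:
\begin{itemize}
\item $k=2$, and the two branches at $x(b)$ are tangent;
\item $k=3$, and the three branches at $x(b)$ are pairwise transverse.
\end{itemize}
Small translations act on the germ of $B$ at $b$, and they translate $x(b)$. So $dx$ is surjective. Put
\[
D=\sigma_1(b)+\dots+\sigma_k(b),\qquad U=\ker dx\subset T_bB=H^0(K_{C_b}).
\]
Then $\dim U=g-2$. By \eqref{ALPHA}, the form $\alpha_v$ vanishes at $\sigma_i(b)$ if and only if $dx(v)$ is tangent to the $i$-th branch.

\begin{prop}\label{PENCIL}
We have $k=3$ and $U=H^0(K_{C_b}-D)$, and $|D|$ is a base point free pencil. If $g\ge 4$, then $g=4$ and $K_{C_b}\sim 2D$.
\end{prop}

\begin{proof}
Write $K=K_{C_b}$. If $k=2$, then $H^0(K-\sigma_1)=H^0(K-\sigma_2)$, so $|D|$ is a $g^1_2$. If $k=3$, then $H^0(K-D)=U=H^0(K-\sigma_i-\sigma_j)$ for all $i\ne j$. By Riemann--Roch, $|D|$ is then a base point free $g^1_3$.

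In both cases the pencils define a finite map $\varphi:\C\to B\times\PP^1$ of degree $k$, which we normalize so that $\varphi_b^*(0)=D$. The trace $\varphi_*f^*\omega$ is a holomorphic $2$-form on $B\times\PP^1$, so it is pulled back from $B$. Restricting it to $B\times\{0\}$, we find
\begin{equation}\label{TRACE}
\varphi_*f^*\omega=k\,x^*\omega .
\end{equation}

Near a general point $(b,t)$, let $z_1,\dots,z_k$ be the images in $A$ of the points of $\varphi_b^{-1}(t)$. Let $\Lambda\subset\bigoplus_j T_{z_j}A$ be the image of the differential of $(z_1,\dots,z_k)$. Let $\Lambda_0\subset \Lambda$ be the image of $U\oplus\BC\,\partial_t$. By \eqref{TRACE}, the symplectic form $\bigoplus_j\omega$ has rank two on $\Lambda$, with radical $\Lambda_0$. Thus $\dim\Lambda=\dim\Lambda_0+2$ and $\dim\Lambda_0\le 2k-\dim\Lambda$. It follows that
\begin{equation}\label{RAD}
\dim\Lambda_0\le k-1 .
\end{equation}
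The image of $\partial_t$ is nonzero and tangent to the curve at each $z_j$. Therefore the evaluation of $U$ on the general fiber $\varphi_b^{-1}(t)$ has rank at most $k-2$.

If $k=2$, this forces $U=0$, which contradicts $g\ge 3$. (This case also follows from Pirola's rigidity theorem for hyperelliptic curves \cite{Pi}.) So $k=3$ and $h^0(K-2D)\ge g-3$.

For $g\ge4$, the divisor $2D$ is thus special of degree $6$, with $h^0(2D)\ge 4$. A curve of genus at least three with a base point free $g^1_3$ is not hyperelliptic. Clifford's theorem now gives $2D\sim K$, and so $g=4$.
\end{proof}

Take a general point of $x(B)$ as the origin of $A$, and let $B_0$ be a component of $x^{-1}(0)$. It has dimension $g-2$, and $T_bB_0=U$. For the rest of this section we assume that $A$ has Picard number one and that $g=4$. We will derive a contradiction.

Consider the map
\[
B_0\times\PP^1\longrightarrow\Sym^3A,\qquad (b,t)\longmapsto f_{b*}\varphi_b^*(t).
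\]
Its generic rank is at most two by \eqref{RAD}, and at least two because $U\ne0$. Let $W$ be a resolution of the closure of its image. We obtain maps $\gamma_b:\PP^1\to W$, with images $\Gamma_b$. Since $f_b$ is birational onto its image, so is $\gamma_b$. Since $\Gamma_b$ determines $f_b(C_b)$, the $\Gamma_b$ form a family of dimension two.

Blowing up a point common to all the $\Gamma_b$ lowers their self-intersection, which must remain nonnegative. After finitely many blowups, we may therefore assume that there is no such point. Let $\Gamma$ be the class of $\Gamma_b$. Infinitely many $\Gamma_b$ pass through a general point, so
\[
\Gamma^2\ge 1 .
\]
The surface $W$ is covered by rational curves of positive square, so it is rational. In particular the $\Gamma_b$ are linearly equivalent, and $h^0(W,\Gamma)\ge3$.

The incidence variety in $A\times W$, consisting of the pairs of a cycle and a point of its support, is finite over $W$. The irreducible threefold $\C|_{B_0}$ dominates one of its components, which has degree three over $W$. Let $\wt Y$ be a resolution of this component, with projections
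\[
\rho:\wt Y\to A,\qquad \pi:\wt Y\to W .
\]
Both are generically finite, and every curve contracted by $\pi$ is contracted by $\rho$. After shrinking $B_0$, the $f_b$ lift to a family of maps $\wt f_b:C_b\to\wt Y$ with $\pi\circ\wt f_b=\gamma_b\circ\varphi_b$. The image $\wt C$ of $\wt f_b$ has degree three over $\Gamma_b$, and a general $\Gamma_b$ avoids the images of the curves contracted by $\pi$. Hence
\begin{equation}\label{PULL}
\wt C=\pi^*\Gamma_b,\qquad \wt C^2=3\,\Gamma^2\ge 3 .
\end{equation}

Let $R\in|K_{\wt Y}|$ be the divisor of $\rho^*\omega$. For $v\in U$ we have $\alpha_v=\rho^*\omega(\partial_v\wt f,d\wt f_b)$, so $\alpha_v$ vanishes on $\wt f_b^*R$. Since $K_{C_b}-D\sim D$ is base point free, the common zeros of the forms in $U$ form exactly the divisor $D$. Therefore
\begin{equation}\label{RAM}
\wt f_b^*R\le D,\qquad K_{\wt Y}\cdot\wt C\le 3 .
\end{equation}

\begin{lem}\label{ABEL}
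The minimal model $\mu:\wt Y\to Y$ is an abelian surface, and $\rho$ factors through an isogeny $Y\to A$.
\end{lem}

\begin{proof}
As $\wt Y$ dominates $A$, it has maximal Albanese dimension and $p_g>0$. Suppose that $Y$ is of general type. The Severi inequality, proved by Pardini \cite{Pa}, says that $K^2\ge4\chi(\CO)$ for a minimal surface of maximal Albanese dimension. So $K_Y^2\ge4$. On the other hand $\wt C$ is nef, so $0\le\mu^*K_Y\cdot\wt C\le3$ by \eqref{RAM}. The Hodge index theorem and \eqref{PULL} then give $3K_Y^2\le 9$, a contradiction.

The Kodaira dimension of $Y$ is not one, since $A$ is not covered by elliptic curves. So it is zero, and $q(Y)\ge2$. Hence $Y$ is abelian. The rational map $Y\dashrightarrow A$ is a surjective morphism, and it is an isogeny for a suitable origin on $Y$.
\end{proof}

In particular $\NS(Y)=\BZ h$ with $h$ ample, and every curve contracted by $\pi$ is contracted by $\mu$.

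\begin{lem}\label{TWELVE}
The class $e=\pi_*\mu^*h$ on $W$ satisfies $e^2=12\,h^2$.
\end{lem}

\begin{proof}
Let $Z$ be a smooth projective surface, possibly disconnected, that birationally parameterizes the orderings of the general fibers of $\pi$. It has three maps $a_1,a_2,a_3:Z\to Y$, each of degree two. Their sum is constant because $W$ is rational. So $a_1+a_2:Z\to Y$ also has degree two.

The components of $\wt Y\times_W\wt Y$ are the diagonal and the images of the components of $Z$, all generically reduced, together with products of curves contracted by $\pi$. These products are contracted by $\mu\times\mu$. Hence the cycle $(a_1,a_2)_*Z$ acts on $H^*(Y,\BQ)$ as
\[
\tau=\mu_*\pi^*\pi_*\mu^*-1 .
\]
The degree of $a_1+a_2$ is the intersection number of this cycle with the graph of $y\mapsto c-y$, for general $c\in Y$. This involution acts as $(-1)^i$ on $H^i(Y)$. The Lefschetz formula therefore gives
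\[
2=\sum_{i=0}^4\tr\big(\tau\,|\,H^i(Y)\big).
\]
Now $\tau=2$ on $H^0$ and $H^4$. Also $\tau=-1$ on $H^1$ and $H^3$, because $W$ has no odd cohomology. So $\tr(\tau\,|\,H^2)=6$, and $\mu_*\pi^*\pi_*\mu^*$ has trace $12$ on $H^2(Y)$. Its image lies in $\BQ h$, since $H^2(W)$ is algebraic. Thus it sends $h$ to $12h$, and intersecting with $h$ proves the lemma.
\end{proof}

Let $L=\CO_Y(\mu_*\wt C)$. Let $m_j\ge 0$ be the multiplicities of $\mu(\wt C)$ at the points blown up by $\mu$, including the infinitely near ones. Then $\sum m_j=K_{\wt Y}\cdot\wt C\le3$, and $e\cdot\Gamma=h\cdot L$. Since $L$ is proportional to $h$, the Hodge index theorem on $W$ and Lemma \ref{TWELVE} give
\[
12\,h^2\,\Gamma^2\le(h\cdot L)^2=h^2L^2 .
\]
Consequently,
\[
12\,\Gamma^2\le L^2=3\,\Gamma^2+\sum m_j^2\le 3\,\Gamma^2+9 .
\]
So $\Gamma^2=1$ and $L^2=12$, and there is just one nonzero $m_j$, which equals $3$. It belongs to a point $y$ of $Y$ itself, since multiplicities do not increase at infinitely near points. Equality holds in \eqref{RAM}, so the branches of $\mu(\wt C)$ at $y$ are those given by $\sigma_1,\sigma_2,\sigma_3$. They are pairwise transverse.

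The restriction map
\[
H^0(W,\Gamma)\longrightarrow H^0(\PP^1,\gamma_b^*\Gamma)=H^0(\PP^1,\CO(1))
\]
has a kernel of dimension one, so it is surjective. Pulling back by $\pi$, we get a section
\[
s\in H^0(\wt Y,\wt C)=H^0(Y,L\otimes\mathfrak m_y^3)
\]
that cuts out $D$ on $C_b$, as a section of $\CO(\wt C)$. Thus the cubic term of $s$ at $y$ vanishes on the three tangent lines of $\mu(\wt C)$. Subtracting a multiple of the equation of $\mu(\wt C)$, we obtain a curve $F\in|L|$ of multiplicity at least four at $y$.

Since $L^2=12$ and $h^2$ is even, $L$ generates $\NS(Y)$. So $F$ is integral. It has arithmetic genus $7$, and hence geometric genus at most $7-6=1$. This is impossible on $Y$, and Theorem \ref{THM4} is proved.

\section{Proof of Theorem \ref{THM3}}

We need three facts about curves of genus two. The first two are essentially contained in \cite{K-L}, and we prove all three together.

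\begin{prop}\label{TORSION}
Let $C$ be a very general curve of genus two, with hyperelliptic involution $\iota$.
\begin{enumerate}
\item If $p\ne\iota p$, then $p-\iota p$ is not torsion in $J(C)$.
\item Three distinct points of $C$ whose differences are torsion are all Weierstrass points.
\item If $p-q$ is torsion of order at least three and $w_1,w_2,w_3$ are Weierstrass points, then $h^0(K_C+p+q-w_1-w_2-w_3)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(J,\Theta)$ be the universal principally polarized abelian surface over the Siegel space $\mathfrak H_2$, with $\Theta$ the zero divisor of the Riemann theta function. We identify the torsion of every fiber with $T=(\BQ/\BZ)^4$. When $\Theta$ is smooth, it is a curve $C$ of genus two in its Jacobian, $\iota$ is induced by $-1$, and the Weierstrass points are $2$-torsion. If $p-q$ has order two, then $2p\sim2q$, so $p$ and $q$ are Weierstrass points.

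A failure of (1), (2) or (3) therefore implies, respectively, one of the following conditions, for some $a,a'\in T$:
\begin{enumerate}
\item[(1$'$)] $a\ne0$, and $2p=a$ for some $p\in\Theta$;
\item[(2$'$)] $a,a',a-a'$ are nonzero and not all of order two, and $p,\,p+a,\,p+a'\in\Theta$ for some $p$;
\item[(3$'$)] $2a\ne0$, and there are $p,q,r\in\Theta$ with $p-q=a$ and $2(p+q-r)=0$.
\end{enumerate}
For fixed $a$ and $a'$, each condition defines a closed analytic subset of $\mathfrak H_2$, by properness. It suffices to find one point outside each of these subsets.

For every splitting of $\BZ^4$ into two orthogonal unimodular planes, there is a point of $\mathfrak H_2$ at which $J=E_1\times E_2$ compatibly with the splitting. At such a point,
\[
\Theta=(E_1\times\{e_2\})\cup(\{e_1\}\times E_2)\qquad\text{with } 2e_1=2e_2=0 .
\]
Write $T=T_1\oplus T_2$ accordingly.

If (1$'$) holds there, then $a\in T_1\cup T_2$. If (2$'$) holds, then two of the three points lie on one component of $\Theta$, so one of $a,a',a-a'$ lies in $T_1\cup T_2$. If (3$'$) holds, we claim that $2a\in T_1\cup T_2$. This is clear if $p$ and $q$ lie on the same component. Otherwise, writing $a=(a_1,a_2)$, we have $p+q=\pm(a_1,-a_2)$. One coordinate of $2r=2(p+q)$ is zero, which proves the claim.

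Now fix $N$ killing $a$ and $a'$, and move the splitting by a uniformly chosen element of $\Sp_4(\BZ/N)$. This group is a quotient of $\Sp_4(\BZ)$, and it acts transitively on the elements of $T$ of any given order $m\mid N$. So an element of order $m>1$ lies in $T_1\cup T_2$ with probability
\[
\frac{2m^2\prod_{\ell\mid m}(1-\ell^{-2})}{m^4\prod_{\ell\mid m}(1-\ell^{-4})}
=\frac{2}{m^2\prod_{\ell\mid m}(1+\ell^{-2})},
\]
where $\ell$ runs over primes. This equals $2/5$ for $m=2$ and is at most $1/5$ for $m\ge3$. Hence some splitting violates (1$'$), and some splitting violates (3$'$). In (2$'$), at most one of the three elements has order two. The three probabilities then add up to at most $4/5$, so some splitting violates (2$'$) too.
\end{proof}

There are only countably many isogeny correspondences between moduli spaces of polarized abelian surfaces. So for $A$ very general, $A$ has Picard number one, and Proposition \ref{TORSION} holds for every curve of genus two whose Jacobian is isogenous to $A$. These are the only properties of $A$ that we use.

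We have seen that the general member of an exceptional component is not nodal. Conversely, let $V$ be a component of $V_{\xi,3}$ whose general member is not nodal. Proposition \ref{PENCIL} gives a family $f_b:C_b\to A$ over a curve $B_0$, with three disjoint sections such that
\begin{equation}\label{LINE}
f_b(\sigma_i(b))=0,\qquad h^0(K_{C_b}-\sigma_1-\sigma_2-\sigma_3)=1 .
\end{equation}
Let $\nu:A'\to A$ be the isogeny corresponding to the sublattice $f_{b*}H_1(C_b,\BZ)$ of $H_1(A,\BZ)$. The maps $f_b$ lift to a family $f_b':C_b\to A'$ with $f_b'(\sigma_1)=0$.

The curves $C_b$ vary in moduli. Indeed, a fixed curve has only countably many maps to $A$ up to translation, and only finitely many translates of a given image are singular at $0$. Now $J(C_b)$ is isogenous to $A\times E_b$ for an elliptic curve $E_b$. By the Torelli theorem, $j(E_b)$ is not constant. So it has a pole at a point $o$ of the smooth completion of $B_0$.

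After a finite base change, the family has a stable limit $C_o$ at $o$. The sections extend over $o$. So do $f$ and $f'$, since the total space has rational singularities and the targets are abelian varieties.

\begin{lem}\label{LIMIT}
The curve $C_o$ is obtained from a smooth curve $C$ of genus two by identifying two Weierstrass points $p$ and $q$. At least two of the points $\sigma_i(o)$ are distinct Weierstrass points of $C$ other than $p$ and $q$.
\end{lem}

\begin{proof}
The generalized Jacobian of $C_o$ has toric rank one, and its abelian part is isogenous to the simple surface $A$. So the normalization of $C_o$ has exactly one nonrational component $C$, and $C$ has genus two. By stability, either $C_o$ is irreducible with one node, or it is the union of $C$ and a nodal rational tail.

Suppose that there is a tail. The separating vanishing cycle splits $H_1(C_b,\BZ)$ into orthogonal unimodular summands of ranks four and two. Since $f_o$ contracts the tail, the second summand is the kernel of $f_{b*}$. It is therefore a sub-Hodge structure, and $J(C_b)$ splits as a principally polarized abelian variety. This is impossible for a smooth curve.

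So $C_o=C/(p\sim q)$. The map $C\to A$ is the Abel--Jacobi embedding followed by an isogeny and a translation. It is thus an immersion, its Gauss map is the canonical map of $C$, and points with the same image differ by torsion. In particular $p-q$ is torsion, so $q\ne\iota p$ by Proposition \ref{TORSION}(1). The branches at $p$ and $q$ are then transverse, and $f_o:C_o\to A$ is unramified.

It follows that near each point of $C_o$, the total space embeds in the product of $A$ and the base. The sections $\sigma_i$ are distinct and have the same image in this product. Hence the points $\sigma_i(o)$ are distinct.

If one of them is the node, then the other two, together with $p$ and $q$, have the same image in $A$. All four are Weierstrass points by Proposition \ref{TORSION}(2), and we are done. Otherwise the $\sigma_i(o)$ are Weierstrass points $w_1,w_2,w_3$, for the same reason. Semicontinuity applied to \eqref{LINE} gives
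\[
h^0(K_C+p+q-w_1-w_2-w_3)\ge1 .
\]
By Proposition \ref{TORSION}(3), $p-q$ has order two. So $p$ and $q$ are Weierstrass points.
\end{proof}

Put $a=p-q\in J(C)[2]$. The specialization map $H_1(C_b,\BZ)\to H_1(C_o,\BZ)$ is surjective, and the latter group is generated by $H_1(C,\BZ)$ and a path from $q$ to $p$. Therefore
\[
A'=J(C)/\langle a\rangle .
\]
Let $L$ be the line bundle of the image of $C$ in $A'$. Its pullback to $J(C)$ is numerically $2\Theta$. So $L^2=4$, and $L$ has type $(1,2)$. The curves $f'_b(C_b)$ have the class of $L$, and hence arithmetic genus three. Thus $f'_b$ is an embedding.

By descent for polarizations \cite[\S23]{Mu2}, we have $K(L)=a^\perp/\langle a\rangle$, where $a^\perp\subset J(C)[2]$ is taken for the Weil pairing. The difference of two Weierstrass points other than $p$ and $q$ lies in $a^\perp$.

The points $s=f'_b(\sigma_2)$ and $t=f_b'(\sigma_3)$ are distinct nonzero elements of the finite group $\ker\nu$, so they do not depend on $b$. Number the sections so that $\sigma_1(o)$ and $\sigma_2(o)$ are the two points given by Lemma \ref{LIMIT}. Letting $b$ tend to $o$, we find that $s\in K(L)$.

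Locally on $B_0$, write $f'_b(C_b)=M_b+u(b)$ with $M_b\in|L|$ and $u(b)\in A'$. The curve $M_b$ moves in the pencil, because $C_b$ varies in moduli. So for general $b$, the curves $M_b$ and $M_b-s$ are distinct members of $|L|$. Both contain $-u(b)$, which is therefore a base point. Hence $u$ is constant.

Then $t-u$ lies on every $M_b$, so it is also a base point, and $t\in K(L)$. The elements $s$ and $t$ generate $K(L)$. Thus $\nu$ satisfies \eqref{EXC}, and $V$ is exceptional. This proves Theorem \ref{THM3}.

\begin{proof}[Proof of Corollary \ref{COR}]
We must decide when $V_{\xi,3}$ has an exceptional component. View $\xi$ as an element of $H_2(A,\BZ)=\bigwedge^2H$, where $H=H_1(A,\BZ)$. Isogenies onto $A$ correspond to sublattices of finite index in $H$.

Suppose that $\xi$ has type $(1,2)$ in a sublattice $H'$, say $\xi=u_1\wedge v_1+2\,u_2\wedge v_2$ in a basis of $H'$. Then $K(L)$ is generated by $u_1/2$ and $v_1/2$. In the lattice $H''=\langle u_1/2,v_1/2,u_2,v_2\rangle$, the class $\xi$ has type $(2,4)$. Conversely, every lattice in which $\xi$ has type $(2,4)$ arises in this way. Condition \eqref{EXC} says that $H''\subset H$. So an exceptional component exists if and only if $\xi$ has type $(2,4)$ in some sublattice of $H$.

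If it does, then $2\mid d_1$ and $8\mid d_1d_2$, and hence $4\mid d_2$. Conversely, suppose that $2\mid d_1$ and $4\mid d_2$. Write $\xi=d_1\,u_1\wedge v_1+d_2\,u_2\wedge v_2$ in a basis of $H$. Then $\xi$ has type $(2,4)$ in the sublattice $\langle (d_1/2)u_1,\ v_1,\ (d_2/4)u_2,\ v_2\rangle$.
\end{proof}

\end{document}
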